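\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Oo}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\rem}{\medskip\noindent\emph{\textbf{Remark.}} }

\begin{document}

\title{Completeness of binary Darboux transformations for the discrete modified Boussinesq equation and its hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the lattice modified Gel'fand-Dikii equation of arbitrary rank $N$, which for $N=3$ is the discrete modified Boussinesq equation. We give a binary Darboux transformation whose spectral parameters are arbitrary, possibly singular, matrices, and we prove that it is complete. Every solution that is a rational function of the lattice variables and of finitely many non-resonant plane-wave factors is obtained from a plane wave by one such transformation. It is therefore a quotient of Gram-type determinants, and also of Casorati determinants. No $\tau$-function and no genericity of the singularities is assumed, and an example shows that non-resonance cannot be dropped. In particular we find all rational solutions: up to scaling, they are in bijection with the affine flag variety of $SL_N$.
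\end{abstract}

\section{Introduction}
The lattice Gel'fand-Dikii hierarchy \cite{NPCQ} is a basic family of multi-component discrete integrable equations. Its modified version begins with the lattice potential modified KdV equation ($N=2$) and the discrete modified Boussinesq equation ($N=3$). It is a periodic reduction of the Hirota-Miwa equation \cite{Dol,Shi}, and it belongs to the class of systems with $\Z_N$ graded Lax pairs \cite{FX}.

Many exact solutions of these equations are known. Boussinesq-type solitons were found by bilinear methods \cite{HZ,MK}. Direct linearization covers higher rank and general polynomial dispersion relations \cite{ZZN,Fu,TZZ}. For $N=2$ there are solutions attached to Jordan blocks \cite{ZZ1} and rational solutions \cite{ZZ2}. Building on the transformations of the Hirota-Miwa equation \cite{Nim}, Shi and Zhao \cite{SZ} constructed Darboux and binary Darboux transformations for $N=3$, with scalar non-zero spectral parameters. Shi \cite{Shi} then gave Darboux transformations and adjoint Lax pairs for all $N$.

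These works show that certain determinants are solutions. They leave open whether there are other solutions of the same elementary kind, namely quotients of exponential polynomials. For the KdV equation, the rational case of this question was settled in \cite{AMM,AM}. The closest discrete results that we know start from a $\tau$-function with controlled zeros. Krichever and Varchenko \cite{KV}, continuing work of Mukhin and Varchenko, write the generic $N$-tuples of polynomials in one variable that solve the periodic Bethe equations as discrete Wronskians. Krichever and Shiota \cite{KS} show that abelian solutions of the bilinear Hirota equation are algebro-geometric, under hypotheses that include periodicity and a reduced irreducible $\tau$-divisor.

Our main result, Theorem \ref{main}, answers the question for the nonlinear equation itself. It holds for every $N$ and for any number of plane-wave factors, provided that these generate no roots of unity. To our knowledge it is new even for $N=2$. The determinant constructions that we need are adaptations of known ones, and the new part is the converse.

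Section 2 sets up the equation, its Lax pair and its plane waves. Sections 3 and 4 treat the Darboux and the binary Darboux transformations. Section 5 proves their completeness. Section 6 gives examples and the classification of rational solutions.

\section{From the Hirota-Miwa equation to the lattice modified Gel'fand-Dikii equation: $N$-periodic reduction}
Let $n=(n_1,n_2)\in\Z^2$, let $T_i$ be the forward shift in $n_i$, and put $T^\gamma=T_1^{\gamma_1}T_2^{\gamma_2}$. A subscript $j$ always labels a component. Throughout, $N\ge2$ and the complex lattice parameters satisfy
\begin{equation}\label{par}
a_1a_2\ne0,\qquad a_1^N\ne a_2^N .
\end{equation}
We write $a^n=a_1^{n_1}a_2^{n_2}$. With third variable $j$ and third parameter zero, the Hirota-Miwa equation is
\[
(a_1-a_2)\tau_{j+1}\,T_1T_2\tau_j=a_1(T_1\tau_{j+1})(T_2\tau_j)-a_2(T_2\tau_{j+1})(T_1\tau_j).
\]
If $\tau_{j+N}=\tau_j$, the quotients $w_j=\tau_{j+1}/\tau_j$ satisfy
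\begin{equation}\label{mGD}
\begin{gathered}
T_2u_j-T_1v_j=u_{j+1}-v_{j+1},\qquad u_j=a_1\frac{T_1w_j}{w_j},\quad v_j=a_2\frac{T_2w_j}{w_j},\\
w_{j+N}=w_j,\qquad w_0w_1\cdots w_{N-1}=1 .
\end{gathered}
\end{equation}
This is the lattice modified Gel'fand-Dikii equation. For $N=3$, the functions $w_0$ and $1/w_2$ are the two fields of the discrete modified Boussinesq equation in \cite{SZ}. From now on the unknowns are the $w_j$ alone. They can be \emph{rescaled} by constants with product $1$.

Equation \eqref{mGD} is the compatibility condition of
\begin{equation}\label{LP}
T_1\phi_j=\phi_{j+1}+u_j\phi_j,\qquad T_2\phi_j=\phi_{j+1}+v_j\phi_j,\qquad \phi_{j+N}=z\phi_j .
\end{equation}
For $\phi=(\phi_0,\dots,\phi_{N-1})^T$ this reads $T_1\phi=L\phi$, $T_2\phi=M\phi$, where
\[
L=\operatorname{diag}(u_j)+J,\qquad M=\operatorname{diag}(v_j)+J,\qquad J=\begin{pmatrix}0&I_{N-1}\\ z&0\end{pmatrix}.
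\]
The determinants $\det L=a_1^N-(-1)^Nz$ and $\det M=a_2^N-(-1)^Nz$ do not depend on $n$. Since $T_2(L)M=T_1(M)L$, products along lattice paths define transition matrices $\Phi_\gamma$, $\gamma\in\Z^2$, with
\begin{equation}\label{coc}
\Phi_{(1,0)}=L,\qquad \Phi_{(0,1)}=M,\qquad \Phi_{\gamma+\delta}=T^\delta(\Phi_\gamma)\Phi_\delta,\qquad \det\Phi_\gamma\in\C(z)^\times .
\end{equation}

A \emph{plane wave} is a solution with constant coefficients $u_j=p_j$, $v_j=q_j$. The conditions on these constants are
\[
p_j-q_j=c\ \text{ for all } j,\qquad \prod_j p_j=a_1^N,\qquad \prod_j q_j=a_2^N ,
\]
and $c\neq0$ by \eqref{par}. For a plane wave we put
\[
e_n(x)=x^{n_1}(x-c)^{n_2},\qquad \pi_j(x)=\prod_{0\le i<j}(x-p_i),\qquad P=\pi_N .
\]
Up to rescaling, the solution is $w_j^0=a^{-n}e_n(p_j)$. The functions $\phi_j=\pi_je_n$ solve \eqref{LP} with $z=P(x)$. The values $P(0)=(-a_1)^N$ and $P(c)=(-a_2)^N$ are non-zero and distinct. The constant solution has $c=a_1-a_2$ and $P=(x-a_1)^N$. General $P$ corresponds to the extended dispersion relations of \cite{ZZN}.

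\section{Darboux transformations}
We describe the Darboux transforms of a plane wave by linear conditions on the wave function. This is the Grassmannian method of \cite{SW,Wil}; see \cite{KV} for flags in the discrete polynomial setting.

Let $R=\C[x,x^{-1},(x-c)^{-1}]$, and let $\Pi_k$ be the space of polynomials of degree less than $k$. A linear functional $\theta$ on $R$ is identified with the function $\theta(n)=\langle\theta,e_n\rangle$. This identifies the dual of $R$ with the space of solutions of $T_1\theta-T_2\theta=c\theta$. The exponential polynomials among these solutions are the functionals that vanish on a non-zero ideal. They form the space
\[
H=\operatorname{span}\{\partial_x^ke_n(x)|_{x=x_0}:\ k\ge0,\ x_0\ne0,c\}.
\]
A \emph{periodic flag} is a chain of subspaces
\[
E_0\subset E_1\subset\dots\subset E_N\subset H,\qquad \dim E_j=d+j,\qquad P(T_1)E_N\subset E_0 ,
\]
for some $d\ge0$. Since $\dim R/PR=N$, the annihilators $W_j\subset R$ of the $E_j$ satisfy
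\begin{equation}\label{chain}
W_0\supset W_1\supset\dots\supset W_N=PW_0,\qquad \operatorname{codim}W_j=d+j .
\end{equation}
Conversely, every chain \eqref{chain} comes from a periodic flag. Indeed, $P$ acts on the finite-dimensional space $R/W_N$, so $W_N$ contains a non-zero ideal.

For a subspace $W\subset R$ of codimension $k$, let $\tau_W(n)$ be the determinant, in fixed bases, of the map $\Pi_k\to R/W$, $f\mapsto e_nf$. If $\theta^1,\dots,\theta^k$ is a basis of the annihilator of $W$, then up to a constant factor $\tau_W$ is the Casoratian
\[
\det(T_1^{l-1}\theta^i)_{i,l=1}^k=\det(T_2^{l-1}\theta^i)_{i,l=1}^k .
\]
For $\pi=\prod_i(x-r_i)$ with $r_i\ne0,c$ we have
\begin{equation}\label{mult}
\tau_{\pi W}(n)=\mathrm{const}\cdot\tau_W(n)\prod_i e_n(r_i).
\end{equation}
To see this, note that the map defining $\tau_{\pi W}$ sends $\pi\Pi_k$ to $\pi R/\pi W\cong R/W$, and induces multiplication by $e_n$ on $R/\pi R$.

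\begin{prop}\label{DT}
For a periodic flag put $\tau_j=\tau_{W_j}$. With suitable non-zero constants $\kappa_j$,
\begin{equation}\label{cas}
w_j=\kappa_j\,a^{-n}\,\frac{\tau_{j+1}}{\tau_j}\qquad(0\le j<N)
\end{equation}
solves \eqref{mGD} on every elementary square on which the $\tau_j$ do not vanish. There is a unique monic polynomial $y_j(n;x)$ of degree $d+j$ with $\psi_j(n):=e_ny_j\in W_j$, and the $\psi_j$ solve \eqref{LP} with $z=P(x)$.
\end{prop}

\begin{proof}
By \eqref{mult}, $\tau_N$ is a constant multiple of $a^{Nn}\tau_0$. So we can arrange that $\prod w_j=1$. The condition $\tau_j(n)\ne0$ means that $R=W_j\oplus e_n\Pi_{d+j}$. Hence $y_j$ exists and is unique, and $W_j\cap e_n\Pi_{d+j+1}=\C\psi_j(n)$. Uniqueness gives $\psi_N=P\psi_0$, and we extend by $\psi_{j+N}=P\psi_j$.

Both $T_1\psi_j-\psi_{j+1}$ and $T_2\psi_j-\psi_{j+1}$ lie in $W_j\cap e_n\Pi_{d+j+1}$. Therefore
\begin{equation}\label{yeq}
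xT_1y_j=y_{j+1}+u_jy_j,\qquad (x-c)T_2y_j=y_{j+1}+v_jy_j,\qquad y_{j+N}=Py_j
\end{equation}
for some $u_j,v_j$ independent of $x$. Cramer's rule gives
\[
y_j(n;0)=(-1)^{d+j}\frac{T_1\tau_j}{\tau_j},\qquad y_j(n;c)=(-1)^{d+j}\frac{T_2\tau_j}{\tau_j}.
\]
Setting $x=0$ and $x=c$ in \eqref{yeq}, we find $u_j=a_1T_1w_j/w_j$ and $v_j=a_2T_2w_j/w_j$. Finally, $\psi_j$ and $\psi_{j+1}$ are linearly independent, so $T_1T_2\psi_j=T_2T_1\psi_j$ implies \eqref{mGD}.
\end{proof}

\section{Binary Darboux transformations}
Now let $w_j$ be any solution of \eqref{mGD}. Matrix spectral data tied by a Sylvester equation are a known device, see for example \cite{DMH}. We use one pair of matrices for each component.

All data below are $N$-periodic in $j$. Let $Z_j,Y_j$ be arbitrary constant $d\times d$ matrices. Let column vectors $\theta_j$, row vectors $\rho_j$ and $d\times d$ matrices $\Omega_j$ satisfy
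\begin{subequations}\label{data}
\begin{align}
T_1\theta_j&=Z_j\theta_{j+1}+u_j\theta_j, & T_2\theta_j&=Z_j\theta_{j+1}+v_j\theta_j,\label{th}\\
\rho_{j+1}&=(T_1\rho_j)Y_j+u_jT_1\rho_{j+1}, & \rho_{j+1}&=(T_2\rho_j)Y_j+v_jT_2\rho_{j+1},\label{rh}\\
T_i\Omega_j-\Omega_j&=\theta_jT_i\rho_j\quad(i=1,2), & Z_j\Omega_{j+1}-\Omega_jY_j&=\theta_j\rho_{j+1}.\label{om}
\end{align}
\end{subequations}
The equations \eqref{om} are consistent. From \eqref{th}, \eqref{rh} and \eqref{mGD} we get
\[
T_1\theta_j-T_2\theta_j=(u_j-v_j)\theta_j,\qquad T_2\rho_j-T_1\rho_j=(u_j-v_j)T_1T_2\rho_j,
\]
so the two difference equations for $\Omega_j$ are compatible. Moreover
\begin{equation}\label{prop}
Z_j\theta_{j+1}T_i\rho_{j+1}-\theta_j(T_i\rho_j)Y_j=(T_i-1)(\theta_j\rho_{j+1}),
\end{equation}
so the last equation in \eqref{om} holds everywhere once it holds at one lattice point.

\begin{prop}\label{BDT}
Wherever the $\Omega_j$ are invertible,
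\begin{equation}\label{gram}
\widehat w_j=w_j\,\frac{\det\Omega_{j+1}}{\det\Omega_j}
\end{equation}
solves \eqref{mGD}. With $s_j=\rho_j\Omega_j^{-1}\theta_j$, its coefficients are
\begin{equation}\label{uhat}
\widehat u_j=u_j+s_{j+1}-T_1s_j,\qquad \widehat v_j=v_j+s_{j+1}-T_2s_j .
\end{equation}
Let $\phi_j$ solve \eqref{LP}, where $z$ is not an eigenvalue of $Y_0\cdots Y_{N-1}$. Define row vectors $\omega_j$ by $\omega_{j+1}-\omega_jY_j=\phi_j\rho_{j+1}$ and $\omega_{j+N}=z\omega_j$. Then $\widehat\phi_j=\phi_j-\omega_j\Omega_j^{-1}\theta_j$ solves \eqref{LP} for $\widehat w_j$.
\end{prop}

\begin{proof}
Put $D_j=T_1(\det\Omega_j)/\det\Omega_j$. Since $T_1\Omega_j=\Omega_j+\theta_jT_1\rho_j$,
\[
D_j=1+(T_1\rho_j)\Omega_j^{-1}\theta_j,\qquad D_j\,T_1(\rho_j\Omega_j^{-1})=(T_1\rho_j)\Omega_j^{-1}.
\]
By \eqref{om}, $\Omega_j^{-1}Z_j=Y_j\Omega_{j+1}^{-1}+\Omega_j^{-1}\theta_j\rho_{j+1}\Omega_{j+1}^{-1}$. Using \eqref{th} and then \eqref{rh}, we obtain
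\begin{align*}
D_jT_1s_j&=(T_1\rho_j)Y_j\Omega_{j+1}^{-1}\theta_{j+1}+(D_j-1)(s_{j+1}+u_j)\\
&=s_{j+1}-u_j(D_{j+1}-1)+(D_j-1)(s_{j+1}+u_j)=D_j(s_{j+1}+u_j)-u_jD_{j+1}.
\end{align*}
As $\widehat u_j=u_jD_{j+1}/D_j$, this is the first formula in \eqref{uhat}. The second is proved in the same way. When \eqref{uhat} is substituted into \eqref{mGD}, all terms containing $s$ cancel. So $\widehat w_j$ is a solution.

The condition on $z$ determines $\omega_j$ uniquely. The computation \eqref{prop}, with $\phi_j$ in place of $\theta_j$, shows that $F_j=T_i\omega_j-\omega_j-\phi_jT_i\rho_j$ satisfies $F_{j+1}=F_jY_j$. Since $F_{j+N}=zF_j$, it vanishes. For $\eta_j=\omega_j\Omega_j^{-1}$ it follows that
\[
T_i\eta_j=\eta_j+\widehat\phi_j\,T_i(\rho_j\Omega_j^{-1}),\qquad \eta_{j+1}=\eta_jZ_j+\widehat\phi_j\,\rho_{j+1}\Omega_{j+1}^{-1}.
\]
Hence $T_1\widehat\phi_j-\widehat\phi_{j+1}=u_j\phi_j-\eta_j(T_1\theta_j-Z_j\theta_{j+1})+(s_{j+1}-T_1s_j)\widehat\phi_j=\widehat u_j\widehat\phi_j$, and likewise for $T_2$.
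\end{proof}

\rem The iterated transformation of \cite{SZ} corresponds to $N=3$ and $Z_j=Y_j=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ with all $\lambda_k\ne0$.

\begin{prop}\label{CG}
Up to rescaling, every solution \eqref{cas} is obtained from the plane wave $w_j^0$ by one transformation \eqref{gram}.
\end{prop}

\begin{proof}
By \eqref{mult}, replacing every $W_j$ by $PW_j$ does not change the solution. So we may assume that $W_j\subset PR$, and write $W_j=\pi_jW_j'$. All $W_j'$ have the same codimension $d$, and $(x-p_j)W'_{j+1}\subset W_j'$, $W_N'=W_0'$. Choose linear maps $f_j:R\to\C^d$ with kernels $W_j'$ and with $f_N=f_0$. Then there are matrices $Z_j$ such that $f_j((x-p_j)g)=Z_jf_{j+1}(g)$ for all $g\in R$.

Take distinct numbers $k_1,\dots,k_d\ne0,c$, and put $Q=\prod_l(x-k_l)$ and $Q_l=Q/(x-k_l)$. With $l$ labelling columns, define
\[
\theta_j=f_j(Qe_n),\qquad \rho_j=\Big(\frac1{e_n(k_l)}\Big)_{l},\qquad Y_j=\operatorname{diag}(k_l-p_j),\qquad \Omega_j=\Big(\frac{f_j(Q_le_n)}{e_n(k_l)}\Big)_{l}.
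\]
Equations \eqref{th} and \eqref{rh} hold with $u_j=p_j$, $v_j=q_j$, by the definitions of $Z_j$ and $Y_j$. Each equation in \eqref{om} reduces to $(x-k_l)Q_l=Q$. The $Q_l$ form a basis of $\Pi_d$, so $\det\Omega_j=\mathrm{const}\cdot\tau_{W_j'}/\prod_le_n(k_l)$. By \eqref{mult}, $\tau_{j+1}/\tau_j$ is a constant multiple of $e_n(p_j)\det\Omega_{j+1}/\det\Omega_j$.
\end{proof}

\section{Completeness of the Darboux and binary Darboux transformations}
A \emph{plane-wave factor} is a function $\chi(n)=\alpha^{n_1}\beta^{n_2}$ with $\alpha,\beta\in\C^\times$. No dispersion relation is imposed on it. Distinct factors are linearly independent over $\C[n_1,n_2]$, and they span the ring $\mathcal E$ of exponential polynomials.

Let $X$ be a finitely generated group of plane-wave factors. We call $X$ \emph{non-resonant} if, for every $\chi\in X$, neither $\chi(1,0)$ nor $\chi(0,1)$ is a root of unity other than $1$. This holds when $X$ is trivial, when its generators are positive, and when its generators are generic. A non-resonant group is free abelian. Hence $\A=\C[n_1,n_2][X]\subset\mathcal E$ is a Laurent polynomial ring over $\C[n_1,n_2]$, and it has unique factorization. Let $K$ be its field of fractions.

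\begin{thm}\label{main}
Assume \eqref{par}, and let $X$ be non-resonant. Let $w_0,\dots,w_{N-1}\in K$ be any solution of \eqref{mGD}. Then there are a plane wave and a periodic flag for which the $\tau_j$ are not zero divisors in $\mathcal E$ and \eqref{cas} holds. Consequently, up to rescaling, $w_j$ is obtained from that plane wave by one binary Darboux transformation \eqref{gram}.
\end{thm}

The idea is to show that the poles of $\Phi_\gamma$ do not accumulate as $\gamma$ grows. The shifts then act on a finite-dimensional space, and a common eigenvector is the wave function. The use of a second commuting operator to control singularities appears, for functions of one variable, in \cite{SS}. Our main difficulty lies in the singular divisors that are invariant under a lattice direction.

\subsection{Leading terms}
Fix a basis of $X$, and order the monomials $n_1^in_2^k\chi$ ($i,k\in\Z$) lexicographically by their exponents. Every non-zero element of $K$ has a leading term, the quotient of those of its numerator and denominator. The shift $T^\gamma$ multiplies a leading term with factor $\chi$ by $\chi(\gamma)$. The elements with leading monomial at most $1$ form a ring. Taking the coefficient of $1$ is a shift-invariant homomorphism from this ring to $\C$.

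\begin{lem}\label{lead}
\textup{(a)} An element of $K$ that is invariant under a subgroup of finite index in $\Z^2$ is constant.

\textup{(b)} For a solution $w_j\in K$, the leading terms of $u_j,v_j$ are the constants $p_j,q_j$ of a plane wave.

\textup{(c)} For this plane wave and $\delta\ne0$, the characteristic polynomial of the transition matrix $\Phi^0_\delta$ is irreducible over $\Bbbk(z)$, for every field $\Bbbk\supset\C$.
\end{lem}

\begin{proof}
(a) Let $f/g$ be invariant under $\Gamma$, and choose $n^0$ with $g(n^0)\ne0$. Then $g(n^0)f-f(n^0)g$ vanishes on $n^0+\Gamma$. Since $X$ has no torsion, its elements remain distinct on $\Gamma$. So this exponential polynomial is zero.

(b) Let $\chi_j$ be the factor in the leading term of $w_j$. Then $u_j$ and $v_j$ have leading terms $p_j=a_1\chi_j(1,0)$ and $q_j=a_2\chi_j(0,1)$. Now take the coefficient of $1$ in the first equation of \eqref{mGD}, and use $\prod\chi_j=1$.

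(c) Regard $\C(x)$ as an extension of degree $N$ of $\C(z)$, where $z=P(x)$. Then $\Phi^0_\delta$ represents multiplication by $e_\delta$ in the basis $\pi_0,\dots,\pi_{N-1}$. It suffices to prove that $\C(P,e_\delta)=\C(x)$, for then $e_\delta$ also generates $\Bbbk(x)$ over $\Bbbk(z)$.

By L\"uroth's theorem, a subfield of $\C(x)$ that contains $\C$ and a non-constant polynomial is generated by a polynomial. So $\C(P,e_\delta)=\C(r)$ for a polynomial $r$ of degree $k\geq1$. The finite zeros and poles of $e_\delta$ form a non-empty subset of $\{0,c\}$, which is a union of fibres of $r$. Also $r(0)\ne r(c)$, because $P(0)\ne P(c)$. Hence each point of that subset is a whole fibre.

If $\delta_1\delta_2\ne0$, then $x^{k-1}(x-c)^{k-1}$ divides $r'$, and so $k=1$. If $\delta_2=0$, then $\C(r)=\C(x^k)$. The roots of $P$ are then permuted by multiplication by a primitive $k$-th root of unity $\zeta$. So $\zeta=p_j/p_0=(\chi_j/\chi_0)(1,0)$ for some $j$, and non-resonance gives $k=1$. If $\delta_1=0$, the same argument applies to $x-c$ and the $q_j$.
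\end{proof}

\subsection{Singularities of the Lax pair}
Fix a solution $w_j\in K$. For a prime $\pp$ of $\A$, let $\Oo_\pp\subset K(z)$ be the localization of $\A[z]$ at $(\pp)$. It is a discrete valuation ring containing $\C(z)$. Let $\Gamma_\pp\subset\Z^2$ be the stabilizer of the ideal $(\pp)$. Define
\[
\Lambda^\pp_\gamma=\Phi_\gamma^{-1}\Oo_\pp^N,\qquad S^\gamma y=\Phi_\gamma^{-1}T^\gamma y\quad(y\in K(z)^N).
\]
By \eqref{coc}, the $S^\gamma$ form a $\C(z)$-linear action of $\Z^2$, and
\begin{equation}\label{equi}
S^\delta\Lambda^\pp_\gamma=\Lambda^{T^\delta\pp}_{\gamma+\delta}.
\end{equation}

\begin{prop}\label{app}
The group $\Gamma_\pp$ is trivial or infinite cyclic. There is a module $\Lambda^\pp$ such that $\Lambda_\gamma^\pp=\Lambda^\pp$ for all $\gamma$ outside finitely many cosets of $\Gamma_\pp$.
\end{prop}

\begin{proof}
Divide $\pp$ by the plane-wave factor in its leading term. Comparison of leading terms then gives $T^\gamma\pp=\pp$ for $\gamma\in\Gamma_\pp$. By Lemma \ref{lead}(a), $\Gamma_\pp$ has rank at most one.

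A non-zero $f\in\A$ has finitely many prime factors. So the $\gamma$ with $\pp\mid T^\gamma f$ fill finitely many cosets of $\Gamma_\pp$. Write $w_j=f_j/g_j$ with $f_j,g_j\in\A$, and call $\gamma$ \emph{regular} if $\pp$ divides none of the $T^\gamma f_j$, $T^\gamma g_j$. The shifted Lax matrix on an edge between two regular points lies in $GL_N(\Oo_\pp)$. Hence $\Lambda^\pp_\gamma$ is the same at both ends of such an edge. If $\Gamma_\pp=0$, all points outside a large square are regular. They form a connected set, and the claim follows. Suppose now that $\Gamma_\pp\ne0$.

\emph{Step 1: two half-planes.} Take $0\ne\delta\in\Gamma_\pp$. After replacing $\delta$ by a multiple, we may assume that the finitely generated group $\{\chi(\delta):\chi\in X\}$ is free. Then $X=X_0\times X'$, where $X_0=\{\chi:\chi(\delta)=1\}$. Choose linear forms $\ell\neq0$ and $t$ in $n$, with rational coefficients, such that $\ell(\delta)=0$ and $t(\delta)=1$. Then
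\[
\A=\A_0[t][X'],\qquad \A_0=\C[\ell][X_0].
\]
The ring $\A_0$ consists of all $T^\delta$-invariants in $\A$, so $\pp\in\A_0$.

Order the monomials $t^i\chi'$, $\chi'\in X'$, lexicographically. This defines \emph{partial} leading terms, with coefficients in the fraction field $K_0$ of $\A_0$. Let $h\in\A_0$ be the product of the partial leading coefficients of all the $f_j$ and $g_j$. There is a constant $C$ such that
\begin{equation}\label{good}
\pp\nmid T^\gamma h\qquad\text{whenever } |\ell(\gamma)|>C .
\end{equation}
Up to non-zero constants, shifts commute with taking partial leading coefficients. So all these $\gamma$ are regular. Thus $\Lambda^\pp_\gamma$ has constant values $\Lambda_\pm$ on the two half-planes $\pm\ell(\gamma)>C$. By \eqref{equi}, both are invariant under $S^\delta$. The remaining strip is a finite union of cosets, so we must prove that $\Lambda_+=\Lambda_-$.

By \eqref{equi} we may replace $\pp$ by a translate, which translates the two half-planes. We may therefore assume that a lattice path from $0$ to $\delta$ lies in the half-plane belonging to $\Lambda_+$. In particular $\Lambda_+=\Oo_\pp^N$.

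\emph{Step 2: an invariant subspace.} Let $\Bbbk_0$ be the fraction field of $\A_0/(\pp)$. The residue field of $\Oo_\pp$ is the rational function field $\mathcal K=\Bbbk_0(z)(t,X')$. Let $k$ be the least integer with $\pp^k\Lambda_-\subset\Lambda_+$. The image $U$ of $\pp^k\Lambda_-$ in $\Lambda_+/\pp\Lambda_+=\mathcal K^N$ is a non-zero subspace. It is invariant under $y\mapsto\overline\Phi_\delta^{\,-1}T^\delta y$, where the bar denotes reduction modulo $\pp$.

If $U=\mathcal K^N$, then $\pp^k\Lambda_-=\Lambda_+$ by Nakayama's lemma. Since every $\det\Phi_\gamma$ is a unit of $\Oo_\pp$, this forces $k=0$. So it remains to prove that $U=\mathcal K^N$.

\emph{Step 3: degeneration to a plane wave.} Let $w_j'\in K$ be the partial leading term of $w_j$, with the power of $t$ removed. Its coefficients $u_j',v_j'$ lie in $K_0$ and are the partial leading terms of $u_j,v_j$. As in Lemma \ref{lead}(b), $w_j'$ is again a solution. Its transition matrices $\Phi'_\gamma$ are $T^\delta$-invariant, so \eqref{coc} gives
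\[
T^\gamma(\Phi'_\delta)\,\Phi'_\gamma=\Phi'_\gamma\,\Phi'_\delta .
\]
The characteristic polynomial of $\Phi_\delta'$ is therefore invariant under all shifts. By Lemma \ref{lead}(a) its coefficients lie in $\C(z)$. Passing to full leading terms, we see that it equals the characteristic polynomial of $\Phi^0_\delta$ for the plane wave attached to $w_j'$. By Lemma \ref{lead}(c) it is irreducible over $\Bbbk_0(z)$.

Let $\mathcal V\subset\mathcal K$ consist of the elements whose leading monomial $t^i\chi'$ is at most $1$. This is a $T^\delta$-invariant valuation ring, and $T^\delta$ acts trivially on its residue field $\Bbbk_0(z)$. By \eqref{good}, at each point $\gamma$ of our path the partial leading coefficients of $T^\gamma f_j$ and $T^\gamma g_j$ survive reduction modulo $\pp$. Hence $\overline\Phi_\delta\in GL_N(\mathcal V)$, and its residue is $\overline{\Phi'_\delta}$.

Apply Gaussian elimination to $U$, always choosing a pivot with largest leading monomial. This gives a basis of $U$ in $\mathcal V^N$ whose matrix contains an identity block of size $\dim U$. So the residues of the vectors in $U\cap\mathcal V^N$ form a subspace of $\Bbbk_0(z)^N$ of dimension $\dim U$. This subspace is invariant under $\overline{\Phi'_\delta}$, whose characteristic polynomial is irreducible. Hence $\dim U=N$.
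\end{proof}

\subsection{The wave function}
\begin{prop}\label{wave}
Let $w_j\in K$ be a solution, and let $P,c$ belong to the plane wave of Lemma \ref{lead}\textup{(b)}. For some $d\ge0$, system \eqref{yeq} has a solution $y_j\in K[x]$, $j\geq0$, with $y_j$ monic of degree $d+j$. It can be chosen so that $y_0$ has no root in $\C$. Then all $y_j(0)$ and $y_j(c)$ are non-zero elements of $K$.
\end{prop}

\begin{proof}
Since $\Gamma_\pp$ has infinite index, the module $\Lambda^\pp$ is unique. So \eqref{equi} gives $S^\gamma\Lambda^\pp=\Lambda^{T^\gamma\pp}$. Moreover, $\Lambda^\pp=\Oo_\pp^N$ for all but finitely many primes. This is clear if no translate of $\pp$ divides an $f_j$ or a $g_j$. On each of the finitely many remaining orbits, the equality for $T^{-\gamma}\pp$ is equivalent to $\Lambda^\pp=\Lambda^\pp_\gamma$, and Proposition \ref{app} applies. Hence there is $0\ne g\in\A$ with
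\[
g\,\Oo_\pp^N\subset\Lambda^\pp\subset g^{-1}\Oo_\pp^N\qquad\text{for all }\pp .
\]
The vector $b=(g,0,\dots,0)^T$ lies in every $\Lambda^\pp$, and therefore so does $S^\gamma b$. Thus $gS^\gamma b$, which is the first column of $g\,T^\gamma(g)\,\Phi_\gamma^{-1}$, lies in every $\Oo_\pp^N$.

Now $\Phi_\gamma^{-1}$ is a matrix of polynomials in $z$ and in shifts of the $u_j,v_j$, divided by an element of $\C[z]$. It follows that $gS^\gamma b$ has entries in $\A\otimes_\C\C(z)$. Let $\deg$ be the total degree in $n_1,n_2$, or the degree in $\chi$ or in $\chi^{-1}$ for a basis element $\chi$ of $X$. Shifts preserve each of these finitely many degree functions on $K$, so $\deg u_j=\deg v_j=0$. Hence the entries of $gS^\gamma b$ lie in $V\otimes\C(z)$, where
\[
V=\{f\in\A:\ \deg f\le2\deg g\ \text{ for each of these degrees}\}.
\]
The space $V$ is finite-dimensional and does not depend on $\gamma$. So the vectors $S^\gamma b$ span a finite-dimensional space over $\C(z)$, on which $\Z^2$ acts.

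Over the algebraic closure $\mathbb F$ of $\C(z)$, this action has a common eigenvector $0\neq y\in(g^{-1}\A\otimes\mathbb F)^N$. That is,
\[
x\,T_1y=Ly,\qquad x'\,T_2y=My\qquad\text{for some }x,x'\in\mathbb F^\times .
\]
Dividing $y$ by an element of $X$ only changes $x,x'$ by constant factors. We may thus assume that the largest leading monomial among the entries of $y$ has trivial plane-wave factor. Its coefficient vector $y^0\in\mathbb F^N$ is non-zero and satisfies $xy^0=L^0y^0$ and $x'y^0=M^0y^0$, where $L^0,M^0$ are the Lax matrices of the plane wave. Since $L^0-M^0=cI$ and $\det(x-L^0)=P(x)-z$, we obtain
\[
x'=x-c,\qquad z=P(x).
\]
In particular $x$ is transcendental over $\C$. Expand $y$ in a basis of $\mathbb F$ over $\C(x)$, keep one non-zero component, and clear denominators in $x$. This gives a non-zero solution $y_j\in K[x]$ of \eqref{yeq}.

If one $y_j$ vanished, \eqref{yeq} would make all of them vanish. So $\deg_xy_{j+1}=\deg_xy_j+1$. The top coefficients $l_j$ satisfy $l_{j+1}=T_1l_j=T_2l_j$ and $l_{j+N}=l_j$. By Lemma \ref{lead}(a) they all equal one constant, which we normalize to $1$.

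If $y_0(x_0)=0$ for some $x_0\in\C$, then all $y_j(x_0)$ vanish by \eqref{yeq}, and we divide by $x-x_0$. After finitely many such steps $y_0$ has no root in $\C$. The last assertion follows from $y_{j+1}(0)=-u_jy_j(0)$ and $y_{j+1}(c)=-v_jy_j(c)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first move the singularities off the lattice. A \emph{translation} is an automorphism of $\mathcal E$ of the form $n_i\mapsto n_i+b_i$, $\chi\mapsto\varepsilon(\chi)\chi$. Here $b_i\in\C$, and $\varepsilon$ is a homomorphism from the group of all plane-wave factors to $\C^\times$. Translations commute with shifts and preserve $\A$ and $H$. So they map solutions to solutions and periodic flags to periodic flags, and it suffices to prove the theorem for a translate of $w_j$.

Every homomorphism $X\to\C^\times$ extends to such an $\varepsilon$, because $\C^\times$ is divisible. For $0\ne f\in\A$, the value of the translate of $f$ at a given lattice point is a non-zero Laurent polynomial in $b_1,b_2$ and the values of $\varepsilon$ on a basis of $X$. Countably many such polynomials can be made non-zero at once. We may therefore assume that the coefficients of the $y_j$ from Proposition \ref{wave} are finite on $\Z^2$, and that $w_j$, $y_j(n;0)$ and $y_j(n;c)$ are finite and non-zero on $\Z^2$.

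Put $\psi_j(n)=e_ny_j(n;x)\in R$ and
\[
W_j=\operatorname{span}_\C\{\psi_j(n):n\in\Z^2\}.
\]
By \eqref{yeq}, $W_{j+1}\subset W_j$, $W_N=PW_0$, and
\[
\psi_j(n_1+1,n_2)-\psi_j(n_1,n_2+1)=(u_j-v_j)\,\psi_j(n_1,n_2).
\]
Dividing by $e_n$ and setting $x=0$ gives $(u_j-v_j)y_j(0)=c\,T_2y_j(0)$, so $u_j-v_j$ never vanishes. Hence the values of $\psi_j$ on a line $n_1+n_2=k$ determine linearly those on the line $n_1+n_2=k-1$. Together with $\psi_j(k+1,0)$, they also determine those on the line $n_1+n_2=k+1$. So $W_j$ is spanned by the three families
\[
\psi_j(k,0)\quad(k\ge0),\qquad \psi_j(-k,k)\quad(k\ge1),\qquad \psi_j(k,-k)\quad(k\ge1).
\]
Here $\psi_j(k,0)$ is a polynomial of degree exactly $d+j+k$. The only finite pole of $\psi_j(-k,k)$ is at $0$, the only finite pole of $\psi_j(k,-k)$ is at $c$, and both have order exactly $k$. By partial fractions, these elements together with $1,x,\dots,x^{d+j-1}$ form a basis of $R$. Thus $R=W_j\oplus\Pi_{d+j}$. The same argument with base point $n$ gives
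\begin{equation}\label{split}
R=W_j\oplus e_n\Pi_{d+j}\qquad\text{for all }n\in\Z^2 .
\end{equation}

So the $W_j$ form a chain \eqref{chain}, and they come from a periodic flag. By \eqref{split}, the $\tau_j$ have no zeros on $\Z^2$, and in particular they are not zero divisors. By uniqueness, our $y_j$ are the polynomials of Proposition \ref{DT}. Hence the given solution and \eqref{cas} have the same $u_j,v_j$, and they agree for suitable $\kappa_j$. Proposition \ref{CG} gives the last assertion. \qed

\rem The theorem is false without non-resonance, for every $N$. Let $f$ be an $N$-periodic sequence with $f(0)\cdots f(N-1)=1$ and with $f(s+1)/f(s)$ non-constant. Then $w_j=f(j+n_1+n_2)$ is an exponential polynomial and solves \eqref{mGD}.

Suppose that it had the form \eqref{cas}, with $\tau_j$ not zero divisors. After a generic translation that fixes the factors of finite order, the $\tau_j$ have no zeros. The functions $\phi_j=\psi_j/w_j$ solve \eqref{LP} for the constant solution. So for generic $x$, $\phi_0$ is a combination of the $N$ factors $(a_1+k)^{n_1}(a_2+k)^{n_2}$ with $k^N=P(x)$. On the other hand, all factors occurring in $\tau_0$ and in $\tau_0\phi_0/e_n(x)$ lie in a countable group independent of $x$. For all but countably many $x$, the $N$ factors lie in different cosets of that group, so only one of them occurs in $\phi_0$. Then $T_1\phi_0/\phi_0$ does not depend on $n$. But this quotient behaves like $x\,w_0/T_1w_0$ as $x\to\infty$, a contradiction.

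\section{Explicit solutions obtained by Darboux and binary Darboux transformations}
A periodic flag splits into generalized eigenspaces of $P(T_1)$. The part belonging to the non-zero eigenvalues is the same in every $E_j$, and it can be any finite-dimensional invariant subspace on which $P(T_1)$ is invertible. Eigenvectors $\sum_i\gamma_ie_n(x_i)$, with all $P(x_i)$ equal, give solitons. Jordan chains give multiple-pole solutions. The nilpotent part depends on $j$. In the usual soliton formulae it is $\ker\pi_j(T_1)$, but other choices are possible, and they include all the rational solutions.

To describe the latter, take the constant seed, so that $P=k^N$ with $k=x-a_1$. Define polynomials $\xi_i(n)$ by
\[
\Big(1+\frac k{a_1}\Big)^{n_1}\Big(1+\frac k{a_2}\Big)^{n_2}=\sum_{i\ge0}\xi_i(n)k^i ,
\]
and let $H_0\subset H$ be the span of the functions $a^n\xi_i$.

\begin{prop}\label{rat}
Formula \eqref{cas} is a bijection from the periodic flags in $H_0$ with $a^n\notin E_0$ to the solutions of \eqref{mGD} in $\C(n_1,n_2)$, taken up to rescaling. These flags are in bijection with the points of the affine flag variety of $SL_N$.
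\end{prop}

\begin{proof}
The polynomial $\xi_i(n_1,0)$ has degree $i$, and polynomials of distinct degrees have a non-zero Casoratian. So for a flag in $H_0$, each $a^{-(d+j)n}\tau_j$ is a non-zero polynomial, and \eqref{cas} is a rational solution. Translations preserve this class of flags, so we may use them freely.

\emph{Surjectivity.} Apply Section 5 with $X$ trivial. The plane wave is then the constant solution, and $y_0$ has no root in $\C$. In particular $a^n\notin E_0$. Suppose that $P(T_1)$ had an eigenvalue $z_0\ne0$ on $E_0$. An eigenvector is a combination $\sum\gamma_ie_n(x_i)$ over the $N$ distinct roots of $P(x)=z_0$. Then $\sum\gamma_ie_n(x_i)y_0(n;x_i)=0$ for all $n$. Linear independence of the factors gives $y_0(x_i)=0$ for some $i$, a contradiction. So $P(T_1)$ is nilpotent on $E_0$, hence on $E_N$, and $E_N\subset H_0$.

\emph{Injectivity.} Take a flag as in the statement. Its polynomials $y_j$ have rational coefficients, and $y_j(0),y_j(c)\neq0$. After a generic translation, the proof of \eqref{split} shows that the $\psi_j(n)$ span a space of codimension $d+j$, which must be $W_j$. So the $y_j$ determine the flag. Also $y_0$ has no root $x_0\in\C$, since otherwise $e_n(x_0)\in E_0$.

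Let $\widetilde y_j$ come from a second such flag with the same solution. The argument on top coefficients in Proposition \ref{wave} applies to every non-zero solution of \eqref{yeq} in $K((x^{-1}))$, and shows that its top coefficient is constant. Subtracting constant multiples of $x^my_j$ in succession, we find $\widetilde y_j=r\,y_j$ with $r\in\C((x^{-1}))$. Evaluation at a lattice point shows that $r\in\C(x)$. Both $y_0$ and $\widetilde y_0$ are monic and have no root in $\C$, so $r=1$.

\emph{The flag variety.} Completing at $k=0$ identifies our flags with the chains of $\C[[z]]$-lattices
\[
\widehat W_0\supset\dots\supset\widehat W_N=z\widehat W_0\quad\text{in}\quad\C((k))\cong\C((z))^N
\]
that have one-dimensional quotients and satisfy $\widehat W_0\subset\C[[k]]$, $\widehat W_0\not\subset k\C[[k]]$. Every chain of lattices with one-dimensional quotients and $\widehat W_N=z\widehat W_0$ has exactly one multiple by a power of $k$ with this normalization. It also has exactly one such multiple in which $\widehat W_0$ has index zero relative to $\C[[k]]$. The chains of index zero form the affine flag variety of $SL_N$.
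\end{proof}

The affine flag variety is a disjoint union of cells $\C^m$, one for each element of length $m$ in the affine symmetric group \cite{PS}. The generating function of these lengths is $(1-t^N)/(1-t)^N$ \cite{BB}. Hence, up to rescaling, the non-constant rational solutions of the discrete modified Boussinesq equation form a disjoint union of families, with exactly $3m$ families of $m$ free parameters for each $m\ge1$. Analogous cells of polynomial tuples in one variable are constructed in \cite{KV}. Proposition \ref{rat} shows that \eqref{mGD} has no rational solutions outside our cells.

For example, let $N=3$ and $E_0=0$. We have
\[
\xi_1=\frac{n_1}{a_1}+\frac{n_2}{a_2},\qquad \xi_2=\frac12\Big(\xi_1^2-\frac{n_1}{a_1^2}-\frac{n_2}{a_2^2}\Big).
\]
Omitting the factor $a^n$ from the spaces, we obtain
\begin{align*}
E_1&=\langle\xi_1+\alpha\rangle, & E_2&=\langle1,\xi_1\rangle: & (w_0,\,1/w_2)&=(\xi_1+\alpha,\ 1),\\
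E_1&=\langle\xi_2+\alpha\xi_1+\beta\rangle, & E_2&=\langle1,\xi_2+\alpha\xi_1\rangle: & (w_0,\,1/w_2)&=(\xi_2+\alpha\xi_1+\beta,\ \xi_1+\alpha).
\end{align*}
The first family is also given by \eqref{gram} with singular spectral data. Take $d=1$, $Z_j=Y_j=0$, $\theta_1=a^n$, $\rho_1=a^{-n}$, $\Omega_1=\xi_1+\alpha$, and $\theta_j=\rho_j=0$, $\Omega_j=1$ for $j=0,2$.

\rem The difference equations in \eqref{om} matter even for scalar data. Take $N=3$, the constant seed, $Z_j=Y_j=\lambda$, a primitive cube root of unity $\zeta$, and the eigenfunctions used in \cite[Section 5]{SZ}:
\[
\theta_j=\sum_{r=0}^2\zeta^{rj}e_n(a_1+\zeta^r\lambda),\qquad \rho_j=\sum_{r=0}^2\zeta^{-rj}e_n(a_1+\zeta^r\lambda)^{-1}.
\]
Then $\theta_jT_i\rho_j$ has the constant term $3a_i^2/(a_i^3+\lambda^3)$. So $\Omega_j$ contains the term $\sum_i3a_i^2n_i/(a_i^3+\lambda^3)$. Summation in the periodic direction alone does not detect this term, and it must be included in the potentials with equal spectral parameters displayed there.

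\section{Conclusions}
For the discrete modified Boussinesq equation, and for every member of the lattice modified Gel'fand-Dikii hierarchy, one binary Darboux transformation of a plane wave produces every solution that is rational in the lattice variables and in non-resonant plane-wave factors. Within this class, no other ansatz can yield anything beyond the determinants \eqref{cas}. The dispersion relation, the $\tau$-functions and the wave function are all consequences of the nonlinear equation.

Two questions are not settled here. The first is the resonant case. It includes all doubly periodic solutions, and the remark in Section 5 shows that the family \eqref{cas} is then too small. The second concerns the unmodified equations, whose potentials $r_j$ are defined by $u_j=a_1+r_{j+1}-T_1r_j$ and $v_j=a_2+r_{j+1}-T_2r_j$. By \eqref{uhat}, their binary Darboux transformation is $\widehat r_j=r_j+s_j$. Our completeness proof, however, uses the fact that $u_j$ and $v_j$ have constant leading terms, which we have shown only when the $w_j$ themselves lie in $K$.

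\end{document}
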